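\documentclass{article}
\usepackage[margin=1.2in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,booktabs,enumerate}
\usepackage[round]{natbib}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\ag}{AdaPT$_g$}
\newcommand{\ac}{AdaPT$_c$}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Red}{\mathsf{Red}}
\newcommand{\Blue}{\mathsf{Blue}}
\newcommand{\hFDP}{\widehat{\mathrm{FDP}}}
\newcommand{\hV}{\widehat V}
\newcommand{\su}{\cP_{\mathrm{su}}}
\newcommand{\uc}{\cP_{\mathrm{uc}}}
\newcommand{\nd}{\cP_{\mathrm{nd}}}

\title{\ac: Interactive covariate-assisted multiple testing\\ with super-uniform $p$-values}
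\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We propose an interactive method for covariate-assisted multiple testing that controls the false discovery rate (FDR) in finite samples when the independent null $p$-values are merely super-uniform. The \ag{} procedure of Chao and Fithian requires a non-decreasing null density, and we show that its FDR can approach 1 without this assumption. Our method, \ac, censors the masked $p$-values at the current threshold and lets the analyst reshape the mask as the analysis proceeds. Its guarantee contains that of \ag{} as a special case. When the $p$-value densities are non-increasing, censoring costs no power: the oracle version of \ac{} makes stochastically at least as many rejections as \ag{} with any mask of the same stretch and any unmasking strategy. The change of protocol is necessary. Every mask that is fixed in advance and valid for super-uniform nulls inflates the estimated number of false discoveries by a factor approaching $e$ or more at some thresholds, and the constant $e$ is sharp.
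\end{abstract}

\section{Introduction}

\subsection{Multiple Testing with Covariates and Valid $p$-values}

Large testing problems usually come with side information, and a method that learns from it where the signals lie can make many more discoveries than one that treats all hypotheses alike. Suppose that for each null hypothesis $H_i$, $i=1,\ldots,n$, we have a $p$-value $p_i$ and a covariate $x_i$, which we regard as fixed. If we make $R$ rejections, of which $V$ are false, the {\em false discovery proportion} (FDP) is $V/\max\{R,1\}$. We want its expectation, the FDR, to be at most $\alpha\in(0,1)$ \citep{BH}.

Guarantees differ in what they ask of the distribution $F$ of a null $p$-value. We use the same letter for a distribution and its distribution function, and distinguish three classes $\nd\subset\uc\subset\su$:
\begin{align*}
\nd&:\ F\text{ has a non-decreasing density};\\
\uc&:\ F(t)/t\text{ is non-decreasing on }(0,1]\quad\text{({\em uniformly conservative})};\\
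\su&:\ F(t)\le t\text{ for all }t\in[0,1]\quad\text{({\em super-uniform})}.
\end{align*}
The last condition is just the definition of a valid $p$-value. The middle one is studied by \citet{ZSS} and \citet{ADDIS}. Permutation tests, Fisher's exact test and other discrete tests give $p$-values in $\su$ that have no density. Even reporting a uniform variable $U$ as $\max\{U,a\}$, a {\em floored} $p$-value, moves it from $\nd$ to $\uc\setminus\nd$.

Interactive procedures \citep{AdaPT,STAR,CF} let the analyst fit any model to partly hidden data, but their guarantees compare null densities point by point and do not cover these examples. We show that validity of the $p$-values is enough, provided the data are hidden in a different way (Theorem~\ref{thm:fdr}). We then show that the change costs no power in the standard model (Theorem~\ref{thm:power}), and determine what it costs to keep the old way of hiding (Theorems~\ref{thm:worst} and~\ref{thm:e}).

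\subsection{The \ag{} Procedure}

\citet{CF} fix parameters $0<\alpha_m\le\lambda<\nu\le1$ and the {\em stretch} $\zeta=(\nu-\lambda)/\alpha_m$. A $p$-value in $[0,\alpha_m]$ is {\em red} and has masked value $m_i=p_i$. A $p$-value in $[\lambda,\nu]$ is {\em blue} and has masked value $m_i=(\nu-p_i)/\zeta$. (We count a common endpoint as red.) All other $p$-values are public.

The analyst sees every $m_i$ and chooses decreasing thresholds $s_t(x)\le\alpha_m$. At step $t$ the red and blue hypotheses with $m_i\le s_t(x_i)$ form the masking set $\cM_t$. She is told the $p$-values outside $\cM_t$ and the numbers $R_t$ and $A_t$ of red and blue hypotheses inside it. The red members of $\cM_t$ are rejected as soon as
\begin{equation}\label{eq:old}
\hFDP_t=\frac{1+A_t}{\zeta R_t}\le\alpha .
\end{equation}
Equivalently, she may unmask the hypotheses in any adaptively chosen order.

\begin{theorem}[\citealp{CF}, Theorem 2.1]\label{thm:CF}
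If the null $p$-values have distributions in $\nd$ and are independent of one another and of the non-null $p$-values, then \ag{} has FDR at most $\alpha$.
\end{theorem}

Their Theorem 2.2 adds that, for a given mask, it is optimal to unmask in decreasing order of the conditional probability of being blue.

\subsection{Shortcomings of \ag}

Three limitations remain.
\begin{enumerate}[(i)]
\item The density assumption cannot be dropped. Let all hypotheses be null, with $p_i=\max\{U_i,a\}$ for some $0<a<\alpha_m$. A hypothesis with $m_i=a$ is almost surely red. An analyst who keeps only those hypotheses has $A_t=0$ and $R_t\approx na$, so her FDR tends to 1.
\item The mask is chosen before any data are seen. \ag{} cannot make a nonzero number of rejections below $1/(\alpha\zeta)$, and it cannot reject a $p$-value above $\alpha_m\le1/(1+\zeta)$. Sparse problems therefore call for a large $\zeta$ and dense problems for a small one.
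\item The optimality theorem compares unmasking orders, but does not say which mask is best.
\end{enumerate}
Section~\ref{sec:proc} addresses all three.

\section{The \ac{} Procedure}\label{sec:proc}

\subsection{Censoring the Masked $p$-values}

The analyst in (i) succeeds because she can see how far below the threshold each masked value lies. We withhold this information. For a masked hypothesis she will know only that $p_i$ belongs to one of two disjoint Borel sets, $\Red$ and $\Blue$. The subscript in \ac{} stands for this censoring.

Call $o\in[0,\infty]$ an {\em odds bound} for $(\Red,\Blue)$ over a class $\cP$ if $o=\infty$ or
\[
F(\Red)\le o\,F(\Blue)\qquad\text{for all }F\in\cP.
\]
A single red point has no finite odds bound over $\su$ against a single blue point below 1. Intervals anchored at the ends of $[0,1]$ behave much better.

\begin{lemma}\label{lem:odds}
Let $\Red\subseteq[0,s]$ and $w>0$. Then $s/w$ is an odds bound
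\begin{enumerate}[(a)]
\item over $\su$, if $\Blue\supseteq(1-w,1]$;
\item over $\uc$, if $\Blue\subseteq[s,1]$ has Lebesgue measure at least $w$.
\end{enumerate}
\end{lemma}

\subsection{Interactive Masks}

Each hypothesis has a declared null class $\cP_i$, by default $\su$. The analyst starts by choosing disjoint sets $\Red_{i,0}$ and $\Blue_{i,0}$ for each $i$. At step $t$, put
\[
R_t=|\{i:p_i\in\Red_{i,t}\}|,\qquad A_t=|\{i:p_i\in\Blue_{i,t}\}|,\qquad
\cM_t=\{i:p_i\in\Red_{i,t}\cup\Blue_{i,t}\}.
\]
She knows the covariates, $\cM_t$, $A_t$, $R_t$, the $p$-values outside $\cM_t$, and the whole past. She may then make either of two moves.
\begin{description}
\item[Shrink.] She submits a score function $h_i$ on $[0,1]$ for each $i\in\cM_t$, and optionally a floor $c$. The level $u=\max\{c,\max_{i\in\cM_t}h_i(p_i)\}$ is announced, and both sets of each $i\in\cM_t$ are intersected with $\{h_i<u\}$. Scores may be real, or vectors ordered lexicographically.
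\item[Ask.] She chooses $i\in\cM_t$ and an integer-valued function $\psi$, and is told $\psi(p_i)$. Both sets of $i$ are intersected with $\{p:\psi(p)=\psi(p_i)\}$.
\end{description}
Without a floor, a shrink move unmasks the hypothesis with the highest score. With $c=1$ and indicator scores, it replaces the current sets by any subsets she likes. An ask move permits any discrete question about a masked $p$-value, at the cost of possibly worse odds. All rules are assumed measurable, and they may use independent randomization.

At each step she declares an odds bound $o_{i,t}$ for $(\Red_{i,t},\Blue_{i,t})$ over $\cP_i$, for every $i\in\cM_t$. Define
\begin{equation}\label{eq:new}
\hV_{t,k}=\text{sum of the $\min\{A_t+k,|\cM_t|\}$ largest of }(o_{i,t})_{i\in\cM_t},
\qquad \hFDP_t=\frac{\hV_{t,1}}{R_t}.
\end{equation}
If all the bounds equal $1/\zeta$ and $R_t\ge1$, this is the estimator in \eqref{eq:old}. Algorithm~\ref{alg} summarizes the procedure. If it never halts, nothing is rejected.

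\begin{algorithm}
\caption{\ac}\label{alg}
\textbf{Input:} $(x_i,p_i,\cP_i)_{i\le n}$, initial red and blue sets, level $\alpha$.
\begin{algorithmic}[1]
\For{$t=0,1,\ldots$}
\State Show the analyst $\cM_t$, $A_t$, $R_t$ and $(p_i)_{i\notin\cM_t}$
\State Obtain odds bounds $(o_{i,t})_{i\in\cM_t}$ and compute $\hFDP_t$ from \eqref{eq:new}
\If{$R_t=0$} halt with no rejections\EndIf
\If{$\hFDP_t\le\alpha$} reject $\{H_i:p_i\in\Red_{i,t}\}$ and halt\EndIf
\State Update the sets by a shrink move or an ask move
\EndFor
\end{algorithmic}
\end{algorithm}

Two examples show the range of the framework.
\begin{itemize}
\item Take $\Red_{i,t}=[0,s_t(x_i)]$ and $\Blue_{i,t}=(1-\zeta_ts_t(x_i),1]$, with $\hFDP_t=(1+A_t)/(\zeta_tR_t)$. The stretch $\zeta_t$ may be chosen from the data, as long as both sets shrink. An analyst can start at $\zeta_0=1$ and raise the stretch on finding that signals are rare, which resolves (ii).
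\item Keep $\Blue_{i,t}=(\lambda,1]$ and lower thresholds $s_t(x)\le\lambda$ interactively. Then $o_{i,t}=s_t(x_i)/(1-\lambda)$. With a common threshold this gives the estimator of \citet{STS}, and in general it gives a covariate-dependent version of it.
\end{itemize}

\subsection{FDR Control and Power for \ac}

Let $V_t$ be the number of null hypotheses with $p_i\in\Red_{i,t}$, and set $0/0=0$.

\begin{theorem}\label{thm:fdr}
Assume that for each null $H_i$, the conditional distribution of $p_i$ given the other $p$-values lies in $\cP_i$ almost surely. Then \ac{} has FDR at most $\alpha$, whatever the analyst's strategy.

More generally, let $\tau$ be any halting rule based on her information, and let $k\ge1$. Then
\begin{equation}\label{eq:moment}
\EE\left[\frac{V_\tau(V_\tau-1)\cdots(V_\tau-k+1)}{(\hV_{\tau,k})^k}\,;\ \tau<\infty\right]\le1 .
\end{equation}
For each $\delta\in(0,1)$, with probability at least $1-\delta$ we have $V_t\le k-1+\delta^{-1/k}\hV_{t,k}$ for all $t$.
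\end{theorem}

The proof is in Appendix~\ref{app:fdr}. Under the independence assumption of Theorem~\ref{thm:CF}, the hypothesis says only that each null $p_i$ has its distribution in $\cP_i$. Theorem~\ref{thm:CF} itself is the special case in which the $m_i$ are treated as covariates; see Appendix~\ref{app:worst}. The next corollary resolves (i).

\begin{corollary}\label{cor}
Run \ag{} with an analyst who learns, about each $i\in\cM_t$, only that $m_i\le s_t(x_i)$. Assume the null $p$-values are independent of one another and of the non-null $p$-values. Then the FDR is at most $\alpha$
\begin{enumerate}[(a)]
\item for all super-uniform nulls, if $\nu=1$;
\item for all uniformly conservative nulls, for every choice of $(\alpha_m,\lambda,\nu)$.
\end{enumerate}
\end{corollary}

The restriction to $\nu=1$ in (a) is needed. If $\nu<1$, the super-uniform distribution with mass $\alpha_m$ at $\alpha_m$ and the rest at 1 is often red and never blue.

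To compare power, we need a general notion of a mask chosen in advance. A {\em fixed mask} with stretch $\zeta$ processes each $p$-value separately, possibly with independent randomization. It colors $p$ red if $p\le\alpha_m$, and otherwise colors it blue or makes it public. Each red or blue $p$-value receives a label $Y$ in an arbitrary measurable space. The analyst sees all labels, unmasks adaptively, and stops by \eqref{eq:old}. For $p\sim F$ and a set $D$ of labels, write
\[
\rho_F(D)=\PP_F(\text{red},\,Y\in D),\qquad \beta_F(D)=\zeta^{-1}\,\PP_F(\text{blue},\,Y\in D).
\]
The mask is {\em valid for $F$} if $\rho_F\le\beta_F$. Every \ag{} mask is a fixed mask, with $Y=m_i$, and is valid for all of $\nd$.

Now let $p_i$ have a non-increasing density $f_i$. This is the case in a two-groups model with uniform nulls and non-increasing alternative densities. Put $m(p)=\min\{p,(1-p)/\zeta\}$ and
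\begin{equation}\label{eq:oracle}
q_i(m)=\frac{\zeta f_i(1-\zeta m)}{f_i(m)+\zeta f_i(1-\zeta m)},\qquad h_i(p)=\bigl(q_i(m(p)),\,m(p)\bigr).
\end{equation}
The {\em censored oracle} starts from $\Red_{i,0}=[0,1/(1+\zeta)]$ and $\Blue_{i,0}=(1/(1+\zeta),1]$. It repeatedly shrinks with the scores $h_i$ and no floor, and declares $o_{i,t}=1/\zeta$.

\begin{theorem}\label{thm:power}
For any non-increasing densities $f_i$, the odds bounds of the censored oracle hold over $\su$. Suppose further that the $p_i$ are independent with these densities, and let $R^*$ be its number of rejections. Let $R$ be the number of rejections of any strategy, using any fixed masks with stretch $\zeta$ that are valid for the uniform distribution. Then
\[
\PP(R^*\ge r)\ge\PP(R\ge r)\qquad\text{for every }r.
\]
\end{theorem}

The competitor may know the $f_i$, see its masked values exactly, and use a different mask for each hypothesis. Thus the weaker null assumption costs nothing here, and the theorem also identifies the best mask, which resolves (iii).

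The oracle's densities can be learned under censoring. The simplest way is to give up a few hypotheses at the start.

\begin{proposition}\label{prop:learn}
Let $(x_i,p_i)$ be i.i.d., with non-increasing conditional densities $f(\cdot\mid x)$ and covariate distribution $P_x$. Unmask the first $o(n)$ hypotheses and compute from them non-increasing densities $\hat f(\cdot\mid x)$. Suppose that $\delta_n=\iint|\hat f-f|\,dp\,dP_x\to0$ in probability. Let $\hat R$ be the number of rejections made at level $\alpha$ on the remaining hypotheses, with $\hat f$ used in \eqref{eq:oracle}. Let $R^*$ be that of the censored oracle at a level $\alpha'<\alpha$. Then $\PP(\hat R\ge R^*-\epsilon n)\to1$ for every $\epsilon>0$.
\end{proposition}

Both results are proved in Appendix~\ref{app:power}.

\subsection{The Price of a Fixed Mask}

The most convenient extension of Theorem~\ref{thm:CF} would keep the protocol of \ag{} and simply substitute a better masking function. We now show that no such function is free. First, our definition of validity is the right one.

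\begin{theorem}\label{thm:worst}
Fix a mask and a distribution $F$, and let $\omega_F=\sup_D\rho_F(D)/\beta_F(D)$. Let the null $p$-values be i.i.d.\ from $F$ and independent of the non-null ones. The supremum of the FDR over all problem sizes, covariates, non-null $p$-values and strategies is $\min\{1,\alpha\,\omega_F\}$.
\end{theorem}

Write $\beta$ for $\beta_F$ when $F$ is uniform. For $0<s\le\alpha_m$, define the {\em price} of the threshold $s$ by
\[
\Gamma(s)=\inf\bigl\{\beta(D):\ \PP(Y\in D\mid p=t)=1\text{ for almost every }t\le s\bigr\}.
\]
This is the least that a uniform null contributes, on average, to $A_t/\zeta$ if the analyst keeps every label that can arise from a $p$-value below $s$. The \ag{} masks have $\Gamma(s)=s$, and \ac{} also pays exactly $s$ for that threshold.

\begin{theorem}\label{thm:e}
\leavevmode
\begin{enumerate}[(a)]
\item Let a fixed mask be valid for all floored $p$-values $\max\{U,a\}$, $0<a\le\alpha_m$. For $0<s_1<s_2\le\alpha_m$ and $\ell=\log(s_2/s_1)$,
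\[
\sup_{s_1\le s\le s_2}\frac{\Gamma(s)}{s}\ \ge\ \frac{e\,\ell}{1+\ell}.
\qquad\text{In particular,}\quad\limsup_{s\downarrow0}\frac{\Gamma(s)}s\ge e .
\]
\item If $\zeta\alpha_m e^2/(e-1)\le1-\alpha_m$, there is a fixed mask that is valid for all of $\su$ and has $\Gamma(s)\le es$ for every $s\le\alpha_m$.
\item Take a mask as in (a), and no covariates. Let each hypothesis independently be non-null with probability $\pi\in(0,1)$. Let null $p$-values be uniform on $[0,1]$ and non-null ones uniform on $[0,s]$, where $s\le\alpha_m$. If some strategy misses only $o_P(n)$ non-nulls, then
\[
\frac{\pi}{1-\pi}\ge\frac{1-\alpha}{\alpha}\,\Gamma(s).
\]
By contrast, \ac{} with a common threshold and stretch $\zeta$, using neither $s$ nor $\pi$, misses none with probability tending to 1 whenever $\frac{\pi}{1-\pi}>\frac{1-\alpha}{\alpha}\,s$.
\end{enumerate}
\end{theorem}

So at some scales, a fixed mask needs prior odds of a signal nearly $e$ times as large as \ac{} does to reach full power. The proof is in Appendix~\ref{app:e}. The constant is the optimal ratio for randomized online bidding \citep{bidding}, and the mask in (b) uses the randomly shifted geometric grid from that problem. Part (a) needs its own argument, because a mask can be any Markov kernel and only floored $p$-values are available as adversaries.

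\section{Implementation}

The Gaussian mixture working model of \citet{CF} carries over, with masked hypotheses treated as interval-censored observations. Let component $j$ have weight $\pi_j(x_i)$ and induce the distribution $G_{ij}$ for $p_i$. For $i\in\cM_t$, the E step gives the pairs $(j,\text{red})$ and $(j,\text{blue})$ weights proportional to
\[
\pi_j(x_i)\,G_{ij}(\Red_{i,t})\qquad\text{and}\qquad\pi_j(x_i)\,G_{ij}(\Blue_{i,t}).
\]
For one-sided $z$-tests these are Gaussian tail probabilities. The classifier update is unchanged. In the update of the component parameters, the interval probabilities replace the densities of masked observations.

The fitted model supplies scores through \eqref{eq:oracle}. If the fitted $q_i$ is not monotone, replacing it by its running maximum keeps the sets in the form required by Lemma~\ref{lem:odds}. Theorem~\ref{thm:fdr} holds whether or not the model is correct.

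\section{Comparison of \ac{} with other methods}

Table~\ref{tab} lists the nearest methods with finite-sample guarantees. Masking grew out of Selective SeqStep+ \citep{BC} and AdaPT \citep{AdaPT}. Later variants include STAR \citep{STAR}, the interactive familywise error test of \citet{DRW}, and ZAP \citep{ZAP}. All of the interactive methods reveal a fixed function of each test statistic at the outset. \citet{CLK} study the power of masking methods in a normal means model.

The closest result for super-uniform nulls is due to \citet{LZ1,LZ2}. They analyze the Barber--Cand\`es rule under the cumulative condition $\PP(p_i\le a)\le\PP(p_i\ge1-a)$, with hypothesis-specific rejection functions. These functions are fixed, or are learned on other folds, after which the folds are combined through e-values. Theorem~\ref{thm:fdr} allows them to be learned interactively on the hypotheses being tested. IHW \citep{IHW} and SABHA \citep{SABHA} also accept super-uniform nulls and also use censoring. They hide all $p$-values below one fixed cutoff, whereas our censoring point descends with the threshold.

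\begin{table}[h]
\centering\small
\caption{Finite-sample FDR guarantees under independence.}\label{tab}
\begin{tabular}{lll}
\toprule
Method & Null condition & Information used for learning\\
\midrule
\ac & super-uniform & all but the current red and blue $p$-values\\
\ag & non-decreasing density & masked values and unmasked $p$-values\\
AdaPT & mirror-conservative & masked values and unmasked $p$-values\\
Li--Zhang & cumulative mirror condition & other folds\\
IHW & super-uniform & large $p$-values in other folds\\
SABHA & super-uniform & large $p$-values, with a complexity correction\\
\bottomrule
\end{tabular}
\end{table}

Several of our ingredients have precedents. The proof of Theorem~\ref{thm:fdr} is a leave-one-out argument in the style of \citet{BCS}, adapted to an analyst who observes the counts. Sums of the largest odds, as in \eqref{eq:new}, appear in the non-interactive procedures of \citet{DDR} for heterogeneous tests. \citet{LBSR} treat unequal odds through compound $p$-values, with a possible inflation of the FDR. \citet{MLJ} and \citet{Gao} choose Storey's cutoff by a stopping rule. \citet{KR} give simultaneous FDP bounds for AdaPT under its original assumptions.

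\section{Discussion}

\subsection{Dependent $p$-values}

Theorem~\ref{thm:fdr} requires each null $p$-value to be valid given all the others. We do not obtain a guarantee from marginal validity under general dependence. Even the non-interactive mirror rule can fail under positive dependence \citep{Zhang}.

\subsection{Summary}

Censoring the masked values at the current threshold extends interactive FDR control from non-decreasing null densities to all valid $p$-values, and allows the mask to adapt to the data. For non-increasing densities it matches or beats every fixed mask of the same stretch. A fixed mask with the same robustness must pay a factor $e$.

Our power comparison is for the oracle in finite samples and for learned models asymptotically. We report no experiments, and in small problems a censored analyst may learn more slowly than one who sees every masked value.

\appendix
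\section{Appendix}

\subsection{FDR Control}\label{app:fdr}

\begin{proof}[Proof of \textbf{Lemma~\ref{lem:odds}}]
For (a), $F(\Red)\le F(s)\le s$ and $F(\Blue)\ge1-F(1-w)\ge w$.

For (b), if $s=0$ then $F(\Red)=0$. Otherwise, for $s\le a<b\le1$,
\[
F(b)-F(a)\ge(b-a)\frac{F(a)}a\ge(b-a)\frac{F(s)}s .
\]
So on $(s,1]$ the measure $F$ dominates $F(s)/s$ times Lebesgue measure. Hence $F(\Blue)\ge wF(s)/s\ge(w/s)F(\Red)$.
\end{proof}

Condition on the analyst's randomization, so that her strategy is deterministic. The {\em transcript} of a halting run lists everything she was told. It determines her moves, her sets, her odds bounds and the value of $\hV_{\tau,k}$.

We also use a fictitious {\em shifted run}. It follows the same rules, except that at every step she is told $(A_t-k,R_t+k)$ in place of $(A_t,R_t)$. We abort it if it reports a negative count or reaches a history on which her strategy is undefined. The shifted run depends on the data and on $k$, but not on which $k$ hypotheses we have in mind.

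\begin{lemma}\label{lem:shift}
Let $I$ be a set of $k$ indices, and fix the $p$-values $p_{-I}$ outside $I$. As $p_I$ varies, let $\cL$ be the set of transcripts of genuine runs that halt with every $i\in I$ masked and red. For $L\in\cL$, let $\Red(L)$ and $\Blue(L)$ be the products over $i\in I$ of the final red sets and the final blue sets. Then $\cL$ is countable, and for every $p_I\in\Blue(L)$ the shifted run halts with transcript $L$.
\end{lemma}

\begin{proof}
Consider any run, up to a step at which all of $I$ is still masked. In each shrink move so far, every $i\in I$ had a score strictly below the announced level. The level was therefore
\begin{equation}\label{eq:level}
\max\Bigl\{c,\ \max_{j\in\cM_t\setminus I}h_j(p_j)\Bigr\},
\end{equation}
and the move unmasked the $j\in\cM_t\setminus I$ attaining it. Given the move, neither outcome involves $p_I$. The same is true of the answer to a question about $j\notin I$. If all of $I$ is red, it contributes $k$ to $R_t$ and nothing to $A_t$ throughout, since the sets are nested.

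By induction on $t$, two transcripts in $\cL$ can first differ only at the answer to a question about a member of $I$. Each is thus determined by a finite list of integers, and $\cL$ is countable.

Now let $p_I\in\Blue(L)$. We show by induction that the shifted run follows $L$. At the start, each $p_i$ with $i\in I$ lies in $\Blue_{i,0}$, so $\cM_0$ and the public $p$-values agree with $L$. If the histories agree through step $t$, the analyst makes the same decision as in $L$. Each $p_i$ with $i\in I$ lies in its final blue set, so it satisfies every restriction imposed on it in $L$. In particular, it gives the recorded answer to every question, and its score is below the recorded level \eqref{eq:level} in every shrink move. The move therefore has the same outcome as in $L$.

Finally, at every step the members of $I$ are masked and blue, where in $L$ they were masked and red. The true counts exceed those in $L$ by $(k,-k)$, and the shift cancels this difference.
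\end{proof}

\begin{proof}[Proof of \textbf{Theorem~\ref{thm:fdr}}]
Let $I$ be an ordered $k$-tuple of distinct null indices, and let $E_I$ be the event that the genuine run halts with all of $I$ masked and red. The left side of \eqref{eq:moment} is
\[
\sum_I\EE\bigl[\mathbf 1_{E_I}/(\hV_{\tau,k})^k\bigr].
\]
Fix $I$ and condition on $p_{-I}$. For $L\in\cL$, write $o_i(L)$ and $\hV(L)$ for the final odds bounds and the value of $\hV_{\tau,k}$. Transcripts with $\hV(L)=\infty$ contribute nothing. For the others, all the $o_i(L)$ are finite. Replace one red factor by its blue factor at a time, each time conditioning on all other $p$-values and using the odds bound. This gives
\begin{equation}\label{eq:swap}
\PP\bigl(p_I\in\Red(L)\mid p_{-I}\bigr)\le\Bigl(\prod_{i\in I}o_i(L)\Bigr)\PP\bigl(p_I\in\Blue(L)\mid p_{-I}\bigr).
\end{equation}
If $\hV(L)=0$, then all the odds bounds vanish and the left side is zero. So we may restrict to $0<\hV(L)<\infty$.

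Let $L^*$ be the transcript of the shifted run on the actual data, and let $B^*$ be the set of hypotheses that are masked and truly blue when it halts. Set $B^*=\emptyset$ if it does not halt, or if $\hV(L^*)\in\{0,\infty\}$. On $E_I$, a genuine transcript $L$ forces $p_I\in\Red(L)$. By Lemma~\ref{lem:shift}, the sets $\Blue(L)$ are disjoint, and on $\Blue(L)$ we have $L^*=L$ and $I\subseteq B^*$. Divide \eqref{eq:swap} by $\hV(L)^k$, sum over $L$, and average over $p_{-I}$:
\[
\EE\left[\frac{\mathbf 1_{E_I}}{(\hV_{\tau,k})^k}\right]\le
\EE\left[\mathbf 1\{I\subseteq B^*\}\,\frac{\prod_{i\in I}o_i(L^*)}{\hV(L^*)^k}\right].
\]
Since $L^*$ does not depend on $I$, the sum over $I$ is at most
\[
\EE\left[\left(\frac{\sum_{i\in B^*}o_i(L^*)}{\hV(L^*)}\right)^k;\ B^*\ne\emptyset\right].
\]
If the last blue count reported in $L^*$ is $A$, then $|B^*|=A+k$. By \eqref{eq:new}, $\hV(L^*)$ is the sum of the $A+k$ largest odds bounds in the masking set. The ratio is therefore at most 1, which proves \eqref{eq:moment}.

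Whenever Algorithm~\ref{alg} rejects, $\hV_{\tau,1}\le\alpha R_\tau$. Hence $\mathrm{FDP}\le\alpha V_\tau/\hV_{\tau,1}$, and the case $k=1$ gives FDR control.

For the last claim, condition on the non-null $p$-values, which preserves the assumption. Then $V_t$ is $R_t$ minus the number of masked red non-nulls, so it is a function of the history. We may therefore let $\tau$ be the first step with $V_t>k-1+\delta^{-1/k}\hV_{t,k}$. At that step the numerator in \eqref{eq:moment} is at least $(V_\tau-k+1)^k>(\hV_{\tau,k})^k/\delta$. Markov's inequality gives $\PP(\tau<\infty)\le\delta$.
\end{proof}

\begin{proof}[Proof of \textbf{Corollary~\ref{cor}}]
With $s=s_t(x_i)$, the procedure is \ac{} with $\Red_{i,t}=[0,s]$ and $\Blue_{i,t}=[\nu-\zeta s,\nu]\setminus[0,\alpha_m]$. For $s>0$, Lemma~\ref{lem:odds} with $w=\zeta s$ gives the odds bound $1/\zeta$ in both cases. For $s=0$, the red set has null probability zero.
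\end{proof}

\subsection{Optimality of the Censored Oracle}\label{app:power}

The following lemma is a form of Theorem A.2 of \citet{CF}. We include their exchange argument for completeness.

\begin{lemma}\label{lem:cards}
Let $N$ hypotheses have independent colors, with known probabilities $q_1\ge\cdots\ge q_N$ of being blue. Their total number of blues is announced, and they are unmasked one at a time. Let $B_t$ count the blues among the first $t$. For any function $\varphi$, possibly depending on the total, the order $1,\ldots,N$ maximizes $\PP(B_t\ge\varphi(t)\text{ for some }t\ge0)$ over all adaptive orders.
\end{lemma}

\begin{proof}
Use induction on $N$. After the first unmasking we face a problem of the same form, so it is optimal to continue in increasing order of index. Suppose the first choice is $j>1$, so that the second is 1. Swapping these two changes only $B_1$. Condition on the total and on all other colors. Because $q_1(1-q_j)\ge q_j(1-q_1)$, the swap makes $B_1$ stochastically larger. Some optimal order thus starts with 1, and the induction hypothesis completes the proof.
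\end{proof}

For $r\ge1$, let $\mathcal E_r$ be the event that $R_t\ge r$ and $1+A_t\le\alpha\zeta R_t$ at some step, when unmasking is continued to the end. Making at least $r$ rejections implies $\mathcal E_r$. The converse holds for a procedure that checks \eqref{eq:old} after every unmasking, since $R_t$ is non-increasing. As $A_t=A_0-B_t$ and $R_t=R_0-t+B_t$, the event $\mathcal E_r$ has the form in Lemma~\ref{lem:cards}.

Given the labels, the colors of the masked hypotheses are independent. The value of an unmasked $p$-value, beyond its color, acts only as extra randomization. Splitting a multiple unmasking into single ones can only enlarge $\mathcal E_r$. The lemma therefore applies to every strategy with fixed masks.

\begin{proof}[Proof of \textbf{Theorem~\ref{thm:power}}]
Since $f_i$ is non-increasing, $q_i$ is non-decreasing on $[0,1/(1+\zeta)]$. This remains true with the convention $0/0=0$, because $f_i(m)=0$ forces $q_i=0$ on $[0,m]$. So each set $\{h_i<u\}$ has the form $\{m(p)\in J\}$ for an initial interval $J$. If $s=\sup J$, its red part lies in $[0,s]$ and its blue part contains $(1-\zeta s,1]$. Lemma~\ref{lem:odds}(a) gives the odds bound $1/\zeta$; if $J\subseteq\{0\}$ the bound is trivial.

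Now assume that the $f_i$ are the true densities, with distribution functions $F_i$. The values $m(p_i)$ are almost surely distinct. Each move of the censored oracle thus unmasks one hypothesis, and it is one with the largest $q_i(m(p_i))$. By Lemma~\ref{lem:cards}, the censored oracle is optimal even among strategies that see every $m(p_i)$.

Consider a competitor, and let $Q_i$ be the probability that $i$ is blue, given that it is masked and given its label. By Lemma~\ref{lem:cards}, we may assume that the competitor unmasks in decreasing lexicographic order of $(Q_i,i)$. Its masking sets are then
\[
\cM(c)=\{i\in\cM_0:(Q_i,i)\le c\}.
\]
Almost surely they all occur with $c$ in a fixed countable set $\mathcal C$, namely the pairs whose first coordinate is rational or is an atom of some $Q_i$. Indeed, by independence, ties occur only at atoms.

Let $a_i(c)$ and $b_i(c)$ be the probabilities that $i$ is a red member and a blue member of $\cM(c)$. Keeping the same set of labels, let $s_i(c)$ be the red probability when $p_i$ is uniform instead. By validity, the blue probability for a uniform $p_i$ is at least $\zeta s_i(c)$. In particular $s_i(c)\le1/(1+\zeta)$.

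Because $f_i$ is non-increasing, any function $0\le\psi\le1$ with $\int_0^1\psi=v$ satisfies $1-F_i(1-v)\le\int_0^1\psi f_i\le F_i(v)$. Taking $\psi(p)$ to be the conditional probability of either event gives
\begin{equation}\label{eq:bathtub}
a_i(c)\le F_i(s_i(c)),\qquad b_i(c)\ge1-F_i(1-\zeta s_i(c)).
\end{equation}

For each $i$, the red events and the blue events form two nested families, disjoint from each other. Over $c\in\mathcal C$, we may therefore realize them as $\{W_i\le a_i(c)\}$ and $\{W_i\ge1-b_i(c)\}$, with independent uniform $W_i$. Set $p_i^*=F_i^{-1}(W_i)$, which has density $f_i$. By \eqref{eq:bathtub},
\[
W_i\le a_i(c)\ \Longrightarrow\ p_i^*\le s_i(c),\qquad
p_i^*\ge1-\zeta s_i(c)\ \Longrightarrow\ W_i\ge1-b_i(c).
\]
So for every $c\in\mathcal C$, the set $\{i:m(p_i^*)\le s_i(c)\}$ has at least as many reds as $\cM(c)$ and at most as many blues. These sets are nested and depend only on the $m(p_i^*)$. They are thus visited by a strategy that sees the $m(p_i^*)$, and this strategy achieves $\mathcal E_r$ whenever the competitor does. The censored oracle achieves $\mathcal E_r$ with at least the same probability.
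\end{proof}

\begin{proof}[Proof of \textbf{Proposition~\ref{prop:learn}}]
For a set $S$ of pairs $(x,m)$, let $a(S)$ and $b(S)$ be the probabilities that $(x,m(p))\in S$ with $p$ red and with $p$ blue. Define $\hat a$ and $\hat b$ in the same way under $\hat f$. They differ from $a$ and $b$ by at most $\delta_n$.

Each of the two procedures moves through the sublevel sets of its score, which form a nested family. Apply the Glivenko--Cantelli theorem for nested families, conditioning on the training data for the second family. Uniformly over both families, the red and blue counts are $na(S)+o_P(n)$ and $nb(S)+o_P(n)$.

Let $S^*$ be the oracle's final set, with counts $R^*$ and $A^*$. The estimated score has a sublevel set $\hat S$ with $\hat a(\hat S)=\hat a(S^*)$. To find it, choose the first coordinate of the level to be a quantile $c$ of $\hat q$, and choose the second by continuity. Here $c\le\zeta/(1+\zeta)<1$. As $\hat S$ lies between $\{\hat q<c\}$ and $\{\hat q\le c\}$, it minimizes $(1-c)\hat b-c\hat a$ over all sets. Hence $\hat b(\hat S)\le\hat b(S^*)$.

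It follows that $\hat S$ contains at least $R^*-o_P(n)$ reds and at most $A^*+o_P(n)$ blues. On the event $R^*\ge\epsilon n$, its FDP estimate is at most $\alpha'+o_P(1)$. With probability tending to 1, the learned procedure then halts at $\hat S$ or earlier, so that $\hat R\ge R^*-o_P(n)$. On the event $R^*<\epsilon n$ there is nothing to prove.
\end{proof}

\subsection{Worst-Case FDR of a Fixed Mask}\label{app:worst}

\begin{proof}[Proof of \textbf{Theorem~\ref{thm:worst}}]
For the upper bound, assume $\omega_F<\infty$. Condition on $\cM_0$, the labels and the public $p$-values, and regard these as covariates. A masked null $p$-value is then independent of the others. Its conditional distribution lies in the class
\[
\bigl\{G:\ G([0,\alpha_m])\le(\omega_F/\zeta)\,G((\alpha_m,1])\bigr\}.
\]
The procedure is a run of \ac{} with these two sets and odds bounds $\omega_F/\zeta$, where unmasking a hypothesis means emptying its sets. By \eqref{eq:moment}, $\EE[\zeta V_\tau/(1+A_\tau)]\le\omega_F$. Hence $\mathrm{FDR}\le\alpha\omega_F$.

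The same argument applies to different null distributions $F_i$ with $\omega_{F_i}\le\omega$ for all $i$. For an \ag{} mask and a non-decreasing density $f$, we have $\rho_F(dm)=f(m)\,dm\le f(\nu-\zeta m)\,dm=\beta_F(dm)$. So $\omega=1$ works, and we recover Theorem~\ref{thm:CF}.

For the lower bound, fix $D$ with $a=\rho_F(D)>0$, put $b=\beta_F(D)$, and take $N\to\infty$ nulls.

If $b<\alpha a$, include no non-nulls, and let the analyst keep exactly the labels in $D$ at step 1. Then $\hFDP_1\to b/a<\alpha$. She makes a rejection by step 1 with probability tending to 1, so the FDR tends to 1.

If $b\ge\alpha a$, fix $\alpha'<\alpha$ and add two groups of non-nulls, identified by their covariates. The first has $\lceil N(b/\alpha'-a)\rceil$ members, with $p$-value 0. The second has $CN$ members, with a common $p$-value that is blue with positive probability; such a value exists because $b>0$. For a large constant $C$, the procedure passes step 0 without halting, with probability tending to 1. At step 1 the analyst keeps the first group and the nulls with labels in $D$. Then $\hFDP_1\to\alpha'$ and $\mathrm{FDP}\to\alpha'a/b$. Let $\alpha'\uparrow\alpha$ and take the supremum over $D$.
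\end{proof}

\subsection{The Constant $e$}\label{app:e}

\begin{proof}[Proof of \textbf{Theorem~\ref{thm:e}(a)}]
Let $K(\cdot\mid t)$ be the distribution of the label given $p=t\le\alpha_m$. A floored $p$-value has an atom of mass $a$ at $a$ and is uniform above it, so its blue measure is $\beta$. Validity says that
\begin{equation}\label{eq:floor}
aK(D\mid a)+\int_a^{\alpha_m}K(D\mid t)\,dt\le\beta(D)\qquad\text{for all }D\text{ and }0<a\le\alpha_m .
\end{equation}
In particular $K(\cdot\mid a)\ll\beta$. Hence the measure $dt\,K(dy\mid t)$ has a density $\kappa(t,y)$ with respect to $dt\,\beta(dy)$.

Integrating \eqref{eq:floor} in $a$ gives an inequality between finite measures on rectangles, which extends to all product-measurable sets. Therefore, for $\beta$-almost every $y$,
\[
t\,\kappa(t,y)\le H(t):=1-\int_t^{\alpha_m}\kappa(v,y)\,dv\qquad\text{for almost every }t.
\]
Fix such a $y$. The function $H$ is absolutely continuous with $H'=\kappa$, so $H(t)/t$ is non-increasing. Since $H(\alpha_m)=1$, we have $0<H\le1$ on $(0,\alpha_m]$. For any $\sigma\in(0,\alpha_m]$,
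\begin{equation}\label{eq:label}
\int_\sigma^{\alpha_m}\frac{\kappa(t,y)}t\,dt=\int_\sigma^{\alpha_m}\frac{H(t)}t\,\frac{H'(t)}{H(t)}\,dt
\le\frac{H(\sigma)}\sigma\log\frac1{H(\sigma)}\le\frac1{e\sigma}.
\end{equation}

Let $D_s=\{y:\int_0^s\kappa(t,y)\,dt>0\}$. This set is admissible in the definition of $\Gamma(s)$, and every admissible set contains it up to a $\beta$-null set. Thus $\Gamma(s)=\beta(D_s)$. Put $\sigma(y)=\inf\{s:y\in D_s\}$, with $\inf\emptyset=\infty$. Then $\kappa(\cdot,y)$ vanishes almost everywhere below $\sigma(y)$, and $\{\sigma<s\}\subseteq D_s$.

Suppose that $\Gamma(s)\le cs$ on $[s_1,s_2]$. For almost every $t$ we have $\int\kappa(t,y)\,\beta(dy)=1$. Using \eqref{eq:label},
\begin{align*}
\ell=\int\!\!\int_{s_1}^{s_2}\frac{\kappa(t,y)}t\,dt\,\beta(dy)
&\le\frac1e\int_{\{\sigma<s_2\}}\frac{\beta(dy)}{\max\{\sigma(y),s_1\}}\\
&=\frac1e\left\{\frac{\beta(\sigma<s_2)}{s_2}+\int_{s_1}^{s_2}\frac{\beta(\sigma<s)}{s^2}\,ds\right\}\le\frac ce(1+\ell).
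\end{align*}
This is the stated bound. For the limit, let $s_1\downarrow0$ and then $s_2\downarrow0$.
\end{proof}

\begin{proof}[Proof of \textbf{Theorem~\ref{thm:e}(b)}]
Draw $\theta$ uniformly from $[0,1)$, and put $y_j=\alpha_me^{\theta-j}$ for $j\ge0$. Label $p\in(0,\alpha_m]$ by the smallest $y_j\ge p$, and label $p=0$ by 0. If $p>\alpha_m$, make it blue with label $y_j$ with probability $\zeta y_j/(1-\alpha_m)$, and otherwise make it public. The condition on $\alpha_m$ ensures that these probabilities sum to at most 1.

Given $\theta$, a super-uniform $p$-value is red with label $y_j$ with probability at most $y_j$. It is blue with that label with probability at least $\zeta y_j$. The label 0 has probability zero. So the mask is valid for $\su$.

The points $y_j$ have intensity $dy/y$ on $(0,e\alpha_m)$, so $\beta$ is Lebesgue measure on that interval. Every $p\le s$ has a label in $[0,es]$, and hence $\Gamma(s)\le es$.
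\end{proof}

\begin{proof}[Proof of \textbf{Theorem~\ref{thm:e}(c)}]
Letting $a\downarrow0$ in \eqref{eq:floor} shows that the mask is valid for the uniform distribution. In particular $\alpha_m\le1/(1+\zeta)$.

Condition on $\cM_0$, the labels, the public $p$-values and the analyst's randomization. Let $\xi_i$ be a fixed bounded function of the $p$-value and the null status of $i\in\cM_0$, and put $\bar\xi_i=\EE[\xi_i\mid Y_i,\ i\in\cM_0]$. We claim that
\begin{equation}\label{eq:azuma}
\sum_{i\in\cM_0\setminus\cM_\tau}(\xi_i-\bar\xi_i)=o_P(n).
\end{equation}
For each $a\in\{0,\ldots,n\}$, run the strategy with $A_0$ reported as $a$ and later counts updated from the revealed colors. Stop if the strategy becomes undefined. In this run the order of unmasking is predictable, so the partial sums form a martingale with bounded increments. The true run is one of these $n+1$ runs. The maximal Azuma inequality and a union bound give \eqref{eq:azuma}.

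First take $\xi_i=\mathbf 1\{i\text{ is non-null}\}$, for which $\bar\xi_i>0$ exactly when $Y_i\in D_s$, almost surely. If only $o_P(n)$ non-nulls are missed, then \eqref{eq:azuma} shows that the $\bar\xi_i$ of the unmasked hypotheses sum to $o_P(n)$. The expected fraction of hypotheses with $0<\bar\xi_i<\eta$ tends to zero with $\eta$. So only $o_P(n)$ hypotheses with labels in $D_s$ are unmasked, and
\[
A_\tau/\zeta\ge n(1-\pi)\Gamma(s)-o_P(n).
\]

Next take $\xi_i=\mathbf 1\{i\text{ is null and red}\}-\zeta^{-1}\mathbf 1\{i\text{ is blue}\}$, for which validity gives $\bar\xi_i\le0$. The centered sum over all of $\cM_0$ is $o_P(n)$. Together with \eqref{eq:azuma}, this gives $V_\tau\le A_\tau/\zeta+o_P(n)$, and hence
\[
R_\tau\le\pi n+A_\tau/\zeta+o_P(n).
\]
Rejection requires $A_\tau/\zeta\le\alpha R_\tau$. Combining the three inequalities yields $(1-\alpha)(1-\pi)\Gamma(s)\le\alpha\pi$.

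Finally, run \ac{} from the initial sets of the censored oracle, with the common score $m(p)$ and odds bounds $1/\zeta$. Unless it halts earlier, it visits the masking set $\{i:m(p_i)\le s\}$. In this set every non-null is red, and the FDP estimate converges in probability to $(1-\pi)s/\{(1-\pi)s+\pi\}$. The limit is below $\alpha$ under the stated condition. So with probability tending to 1, the procedure halts by that step and rejects every non-null.
\end{proof}

\end{document}
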